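\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rb}{\bar\rho}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\begin{document}

\title[Coarsening laws of the mean field exclusion process]{Exact coarsening laws of the mean field exclusion process with random-force disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean field equations of the partially asymmetric exclusion process with random-force disorder are analyzed at long times without assuming quasi-stationarity. In the driven phase, the instantaneous local current and the distance to the next density peak are proved to have explicit limit distributions, with the exponents of the random barrier theory. For zero average force, the predicted decay $t^{-1}\ln t$ of the typical current is disproved: at every density the decay is faster than $t^{-1-c}$ for some $c>0$. In the dilute limit the distribution of the local decay exponent is calculated exactly, and its mean is $19/12$.
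\end{abstract}

\maketitle

\section{Introduction}

Exclusion processes \cite{spitzer} describe transport along a track on which particles cannot pass each other, and they are very sensitive to quenched disorder \cite{tripathy,krug,hs}. If the direction of the local bias is random, the track contains barriers of arbitrary height, whose carrying capacity is exponentially small in half of that height \cite{ramaswamy,blythe}. An initially homogeneous system then separates into dense and dilute domains, which grow while the current dies out. The exponents of this coarsening have been predicted by a phenomenological theory that treats each domain as a stationary system \cite{krug,jsi}.

Juh\'asz \cite{juhasz} applied this theory to the mean field equations of the process. He calculated the current through one barrier, deduced decay laws for the typical local current, and tested them numerically. The agreement was good in the driven phase. For zero average force the distribution of currents kept broadening, and the effective decay exponent exceeded the predicted value $1$ by a few percent. The closest rigorous works concern the stochastic process. They bound its mixing time on a segment \cite{schmid,lacoin}, where Lacoin and Yang use an upper bound on the flow through the deepest trap, or they treat disorder attached to the particles \cite{mpw}. They do not determine the current at a given time.

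In this paper we derive the long time behavior directly from the mean field equations. In the driven phase we prove the predicted exponents and obtain the full limit distributions, including their amplitudes. For zero average force we show that the prediction for the typical current is incorrect, so that an exponent above $1$ is not a transient effect. The main difficulty is to control an instantaneous current rather than its time integral. This is done by comparing the solution with stationary profiles through an argument of Sturm type. Such arguments are classical for parabolic equations and tridiagonal systems \cite{matano,smillie}, and their relation to one-sided estimates for conservation laws is discussed in Ref.~\cite{kim}.

The model is defined in Sec.~\ref{model}, and the results are stated in Sec.~\ref{results}. Sec.~\ref{barrier} contains the estimates that hold in every environment. The driven phase and the case of zero average force are treated in Secs.~\ref{driven} and \ref{zero}. Open questions are collected in Sec.~\ref{discussion}, and a calculation for Brownian motion is left to the Appendix.

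\section{The model}
\label{model}

Particles cross bond $i$, which joins sites $i$ and $i+1$ of $\ZZ$, with rate $p_i$ to the right and $q_i$ to the left. The pairs $(p_i,q_i)$ are i.i.d.\ with values in $[\kappa,1]^2$, where $\kappa>0$. The mean field equations are
\be
\fl \dot\rho_i=J_{i-1}-J_i,\qquad J_i=F_i(\rho_i,\rho_{i+1})\equiv p_i\rho_i(1-\rho_{i+1})-q_i\rho_{i+1}(1-\rho_i).
\label{evolution}
\ee
The initial densities are i.i.d.\ in $[0,1]$, possibly constant, with mean $\rb\in(0,1)$, and they are independent of the rates. The symbols $\PP$ and $\EE$ refer to both kinds of randomness. Eq.~(\ref{evolution}) preserves the sitewise order of two profiles. For $t>0$ we have $0<\rho_i(t)<1$, and $\EE\rho_i(t)=\rb$ by translation invariance.

The potential is defined by $U_0=0$ and $U_{i+1}-U_i=\ln(q_i/p_i)$. In terms of $y_i=\rho_i/(1-\rho_i)$ the current reads
\be
J_i=\frac{p_iy_i-q_iy_{i+1}}{(1+y_i)(1+y_{i+1})}.
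\label{Jy}
\ee
We also use the height function, given by $h_0(0)=0$, $h_{i-1}-h_i=\rho_i$ and $\dot h_i=J_i$.

The equations have two symmetries. The {\it mirror} transformation $\rho_i\to1-\rho_{1-i}$, $(p_i,q_i)\to(p_{-i},q_{-i})$ takes $J_i$ to $J_{-i}$. The {\it conjugation} $\rho_i\to1-\rho_i$, $p_i\leftrightarrow q_i$ reverses the signs of $U$ and $J$.

The typical current of Ref.~\cite{juhasz} is the geometric mean of $|J_i(t)|$ over the lattice. By the ergodic theorem,
\be
J_{\rm typ}(t)=\exp\EE\ln|J_0(t)|.
\label{typical}
\ee
The spacing of density peaks is measured by $l_0(t)$, the smallest $k>0$ for which $\rho_k(t)$ and $\rho_0(t)$ lie on opposite sides of $1/2$. We write $x^+=\max(x,0)$, and $c,C$ denote positive constants that do not depend on $t$.

\section{Phenomenological predictions and exact results}
\label{results}

In the driven phase, $\EE\ln(q/p)<0$ and $\PP(q>p)>0$. Let $\mu$ be the positive root of $\EE(q/p)^\mu=1$, and let $\beta=1/(1+2\mu)$. The random barrier theory predicts currents of order $t^{-\beta}$ and peak spacings of order $t^{\mu\beta}$ \cite{jsi,juhasz}.

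The amplitudes involve the independent and identically distributed variables
\be
A_n=\sum_{k<n}\frac{e^{U_n-U_k}}{q_k},\qquad B_n=\sum_{k\ge n}\frac{e^{U_k-U_n}}{p_k},
\label{AB}
\ee
which satisfy $p_nA_{n+1}=q_nA_n+1$ and $p_nB_n=q_nB_{n+1}+1$. We assume that $\ln(q/p)$ is not concentrated on a lattice $d\ZZ$, and use two known results. First, $x^\mu\PP(B_0>x)\to K\in(0,\infty)$ as $x\to\infty$ \cite{kesten,goldie}, where
\be
\fl K=\frac1\chi\,\EE\left[\left(\frac{q_0B_1+1}{p_0}\right)^\mu-\left(\frac{q_0B_1}{p_0}\right)^\mu\right],\qquad \chi=\mu\,\EE\left[(q/p)^\mu\ln(q/p)\right].
\label{K}
\ee
Second, with $\vartheta=\EE(1-\max_{k\ge1}e^{\mu U_k})^+>0$ one has \cite{dehaan}
\be
\lim_{n\to\infty}\PP\Big(\max_{1\le k\le n}A_k\le xn^{1/\mu}\Big)=\exp(-\vartheta Kx^{-\mu}),
\label{extremal}
\ee
and the same holds for $B_k$ by the mirror symmetry.

\begin{theorem}\label{thm1}
Under these assumptions, $t^\beta J_0(t)$ converges in distribution to a positive random variable $Z$ with probability density
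\be
\fl \pi(z)=2\mu\Lambda z^{2\mu-1}\int_z^\infty\exp\left(-\frac{\Lambda v^{1+2\mu}}{1+2\mu}\right)dv,\qquad \Lambda=\frac{\chi K^2}{\rb(1-\rb)}.
\label{law}
\ee
Moreover, for every $L>0$,
\be
\lim_{t\to\infty}\PP\big(l_0(t)>Lt^{\mu\beta}\big)=\EE\exp(-\vartheta KZ^\mu L).
\label{llaw}
\ee
\end{theorem}

For zero average force, $\EE\ln(q/p)=0$ with $\PP(p\ne q)>0$, the prediction is $J_{\rm typ}(t)\sim t^{-1}\ln t$ \cite{juhasz}. We introduce the local decay exponent
\be
\theta_t=-\ln|J_0(t)|/\ln t,
\ee
so that $J_{\rm typ}(t)=t^{-\EE\theta_t}$.

\begin{theorem}\label{thm2}
For zero average force the following statements hold.

(a) $\EE|J_0(t)|\le Ct^{-1}\ln^2t$ for large $t$.

(b) For every $\rb\in(0,1)$ and every $M$, $\liminf_{t\to\infty}\PP(\theta_t\ge M)>0$. Furthermore, there is a $c>0$ such that $J_{\rm typ}(t)\le t^{-1-c}$ for large $t$.

(c) Let $\Theta\ge1$ have the distribution
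\be
\PP(\Theta>1+x)=\frac43e^{-2x}-\frac13e^{-4x},\qquad x\ge0,
\label{Theta}
\ee
whose mean is $19/12$. Then, for every $x$,
\be
\lim_{\rb\to0}\limsup_{t\to\infty}\big|\PP(\theta_t>x)-\PP(\Theta>x)\big|=0.
\ee
In particular, $\liminf_{\rb\to0}\liminf_{t\to\infty}\EE\theta_t\ge19/12$. The same is true for $\rb\to1$.
\end{theorem}

The proof of Theorem~\ref{thm2} uses only the bounds on the rates, their stationarity and finite range of dependence, and the convergence of the rescaled potential to Brownian motion. It therefore also covers the binary randomness studied numerically in Ref.~\cite{juhasz}, where neighboring bonds are correlated.

\section{Mean field current over random barriers}
\label{barrier}

\subsection{Stationary profiles}

A {\it $j$-profile} is a sequence with $F_i(\sigma_i,\sigma_{i+1})=j$. We write $Y_i=\sigma_i/(1-\sigma_i)$. For $j>0$, a value in $[0,1]$ is continued to the left by
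\be
\sigma_i=\frac{j+q_i\sigma_{i+1}}{p_i(1-\sigma_{i+1})+q_i\sigma_{i+1}}.
\ee
This recursion can leave $[0,1]$ only by producing a value above $1$. We then keep that value and say that the profile {\it terminates}. By the mirror symmetry, the continuation to the right can terminate only with a negative value.

For an interval $I=[a,b]$, let $A_n^I$ and $B_n^I$ be the sums (\ref{AB}) restricted to $a\le k<b$, and put
\be
\fl S_I=\max_{n\in I}A_n^IB_n^I,\qquad T_I=\sum_{a\le k<n<b}\frac{e^{U_n-U_k}}{q_kp_n}=\sum_{k=a}^{b-1}\frac{B_{k+1}^I}{p_k}=\sum_{n=a}^{b-1}\frac{A_n^I}{p_n}.
\label{ST}
\ee
Clearly $S_I\le T_I$. The quantity $S_I$ has the form of Muckenhoupt's constant in Hardy's inequality \cite{muck}. The following lemma is a version of the barrier calculation of Ref.~\cite{juhasz} that is valid for any shape of the potential.

\begin{lemma}\label{cap}
Let $j>0$. (i) If $j^2S_I>1$, there is no $j$-profile on $I$ with values in $[0,1]$.

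(ii) Let $j<\kappa$, $\omega=[(\kappa+j)/(\kappa-j)]^{b-a}$ and $0\le Y_b<\infty$. If $D=1-\omega(jY_bA_b^I+j^2T_I)$ is positive, the $j$-profile started at $b$ does not terminate in $I$, and
\be
e^{U_b-U_n}Y_b+jB_n^I\le Y_n\le\frac{\omega}{D}\left(e^{U_b-U_n}Y_b+jB_n^I\right).
\label{Ybound}
\ee
\end{lemma}

\begin{pf}
Eq.~(\ref{Jy}) gives $p_nY_n\ge q_nY_{n+1}+j$, which proves the lower bound in (\ref{Ybound}). For $a<n<b$, any profile with values in $[0,1]$ thus has $Y_n\ge jB_n^I$ and, by the mirror symmetry, $1/Y_n\ge jA_n^I$. This proves (i).

For (ii), write $Y_n=f_n/r_n$, where $f_b=Y_b$, $r_b=1$ and
\[
f_n=\frac{(q_n+j)f_{n+1}+jr_{n+1}}{p_n-j},\qquad r_n=r_{n+1}-\frac{jf_{n+1}}{p_n-j}.
\]
As long as $r$ is positive it is at most $1$, so that $f_n\le\omega^{(b-n)/(b-a)}(e^{U_b-U_n}Y_b+jB_n^I)$. Summing the decrements of $r$ then gives $r_n\ge D$, and the claim follows by induction.
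\end{pf}

\subsection{Comparison with the time-dependent solution}

Let $\sigma$ be a $j$-profile with height $H$, that is, $H_{i-1}-H_i=\sigma_i$. Define
\be
w_i(t)=h_i(t)-H_i-jt,\qquad {\rm so\ that}\qquad w_{i-1}-w_i=\rho_i-\sigma_i.
\label{w}
\ee
Since $F_i$ is affine in each argument,
\be
\dot w_i=\alpha_i(w_{i-1}-w_i)+\gamma_i(w_{i+1}-w_i),
\label{linear}
\ee
with $\alpha_i=p_i(1-\rho_{i+1})+q_i\rho_{i+1}$ and $\gamma_i=p_i\sigma_i+q_i(1-\sigma_i)$. The roles of $\rho$ and $\sigma$ in these two coefficients may be interchanged. They can therefore be chosen in $[\kappa,1]$ even next to a terminal site.

A solution of Eq.~(\ref{linear}) is the average of its earlier values along a random walk that runs backward in time, with rates $\alpha_i$ to the left and $\gamma_i$ to the right. Hence the maximum principle holds on intervals, and on $\ZZ$ for functions of at most linear growth.

As a first consequence, if $j^2S_{[a,b]}>1$ then
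\be
h_k(t)\le h_a(0)+jt+(b-k)^+\qquad{\rm for\ all}\ k,t.
\label{hupper}
\ee
To see this, start a $j$-profile with $\sigma_b=0$. By Lemma~\ref{cap} it terminates in $[a,b]$. Set $\sigma=1$ at the terminal site and to its left, and $\sigma=0$ to the right of $b$. Then $F_i\le j$ everywhere, so $w$ is a subsolution of (\ref{linear}). By (\ref{w}), $w(0)$ attains its maximum at some $n\in[a,b]$. Thus $h_k(t)\le h_n(0)+jt+H_k-H_n$, which implies (\ref{hupper}).

The next lemma converts bounds on heights into bounds on densities and currents.

\begin{lemma}\label{sturm}
Let $w_{a-1},\dots,w_b$ satisfy Eq.~(\ref{linear}) for $a\le i<b$ during $[t_0,t_1]$. Suppose that $w_i(t_0)\ge w_*$ for $a\le i<b$, and that $w_{a-1}\le w_a$ at all times.

(i) If $w_b\ge\min(w_{b-1},w_*)$ at all times, then $w_k<w_*$ implies $w_{k-1}\le w_k$ for $a\le k\le b$.

(ii) If $w_b\le w_{b-1}$ at all times, then $w$ never has an interior strict local minimum below $w_*$.
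\end{lemma}

\begin{pf}
(i) The function $\Phi=\max_{i\le k}[\min(w_i,w_*)-w_k]$ is Lipschitz in time, and $\Phi(t_0)\le0$. Suppose that $\Phi>0$ at some time, and take a maximizing pair. We may choose $i\ge a$ so that it maximizes $w$ on $[a-1,k]$. The index $k$ minimizes $w$ on $[i,b]$, and by the boundary condition we may choose $k<b$. Then Eq.~(\ref{linear}) gives $\dot w_i\le0\le\dot w_k$. Hence $\dot\Phi\le0$ at almost every time at which $\Phi>0$. It follows that $\Phi\le0$ throughout, which implies the claim.

(ii) Apply the same argument to $\max_{i\le k\le n}[\min(w_i,w_n,w_*)-w_k]$, choosing $n<b$ so that it maximizes $w$ on $[k,b]$.
\end{pf}

\section{Dynamics in the driven phase}
\label{driven}

In this section $t\to\infty$ and
\be
\epsilon=t^{-\beta},\qquad \xi=\epsilon t=\epsilon^{-2\mu},\qquad \ell=\lceil\ln^2t\rceil .
\ee
We first show that the relevant barriers form a Poisson process. Then we determine the height function on the scale $\xi$, and finally the density profile near the origin.

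\subsection{Statistics of barriers}

\begin{lemma}\label{tail}
Let $I=[0,\ell]$ and $x=(z\epsilon)^{-2}$ with $z>0$ fixed. Then both $\PP(S_I>x)$ and $\PP(T_I>x)$ equal $(1+o(1))\chi K^2\ell x^{-\mu}$.
\end{lemma}

An amplitude of the same form governs the crossing times of a single walker \cite{esz}.

\begin{pf}
Let $\tau$ be the first $n\le\ell$ with $A_n^I>\sqrt x$, and $\tau=\infty$ if there is none. Then $A^I_\tau\le C\sqrt x$ and $\PP(\tau\le\ell)\le C\ell x^{-\mu/2}$. Put $\psi(a)=\EE[(qa+1)/p]^\mu-a^\mu$. The recursion for $A$ gives
\[
\EE\big(A^I_{\min(\tau,\ell)}\big)^\mu=\sum_{n=0}^{\ell-1}\EE[\psi(A_n^I);\tau>n].
\]
Here $0\le\psi(A_n^I)\le C(1+A_n)^{(\mu-1)^+}$, which is integrable, and $\EE\psi(A_0)=\chi K$ by (\ref{K}). The sum is therefore $(1+o(1))\chi K\ell$. The event $\tau>\ell$ contributes at most $\EE\min(A_0,\sqrt x)^\mu=O(\ln x)=o(\ell)$ to the left hand side. Since $B_\tau$ is independent of the bonds to the left of $\tau$, we obtain, for $x'=(1+o(1))x$,
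\be
\PP(\tau\le\ell,\ A_\tau^IB_\tau>x')=(1+o(1))\chi K^2\ell x^{-\mu}.
\label{product}
\ee

The same formula holds with the condition $\tau\le\ell-\ell^{3/4}$. On that event, $B_\tau-B_\tau^I>1$ has probability at most $C\exp(-c\ell^{3/4})=o(x^{-\mu})$, because $\EE(q/p)^s<1$ for small $s>0$. As $S_I\ge A^I_\tau B^I_\tau$, this gives the lower bound for $S_I$.

For the upper bound, $T_I\le\ell\sqrt x/\kappa$ if $\tau>\ell$, and otherwise
\[
T_I\le\ell\sqrt x/\kappa+A_\tau^IB_\tau+T_{[\tau,\ell]}.
\]
By independence and the last expression in (\ref{ST}),
\[
\PP(\tau\le\ell,\ T_{[\tau,\ell]}>x^{3/4})\le C\ell^{2+\mu}x^{-5\mu/4}.
\]
Together with (\ref{product}) and $S_I\le T_I$, this completes the proof.
\end{pf}

Divide the lattice into the blocks $I=[n\ell,(n+1)\ell]$. Give each block the position $n\ell/\xi$ and the {\it mark} $T_I^{-1/2}/\epsilon$. The blocks are independent. By Lemma~\ref{tail}, these points converge to a Poisson process $\Pi$ of points $(u,z)$ with intensity
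\be
2\mu\chi K^2z^{2\mu-1}\,du\,dz.
\label{intensity}
\ee
Since $S_I\le T_I$ and the two tails agree for every $z$, each point has the same limit if its mark is defined with $S_I$.

For fixed $R$, the following properties also hold in $[-R\xi,R\xi]$ with probability tending to one.

(E1) $U_k-U_i\le-c(k-i)$ whenever $k-i\ge\ell$ and $i$ or $k$ lies in this range.

(E2) $\epsilon^2A_nB_n=o(1)$ uniformly over the endpoints $n$ of blocks.

(E3) $\sum_n\min\{1,\sqrt\epsilon(A_n+B_n)\}=o(\xi)$, and $h_n(0)=-\rb n+o(\xi)$ uniformly.

\noindent Indeed, (E1) follows from Chernoff's bound. For (E2), independence gives $\PP(A_nB_n>x)\le Cx^{-\mu}\ln x$, and there are only $O(\xi/\ln^2t)$ endpoints. Property (E3) follows from Markov's inequality and the law of large numbers.

By Skorokhod's representation we may assume, along any sequence of times, that the points converge almost surely and that (E1)--(E3) hold for every $R$. The next steps are then deterministic. Call a site {\it regular} if $A_n+B_n\le\epsilon^{-1/2}$. By (E3), every site is within a distance $o(\xi)$ of a regular one.

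\begin{lemma}\label{branch}
Fix $z,\eta>0$ and let $j=z\epsilon$. Start a $j$-profile with $0\le Y_n\le1$ at a regular site $n$ and continue it to the left within $[-R\xi,R\xi]$. As long as it meets only blocks with marks above $z+\eta$, it does not terminate and its total mass is $o(\xi)$. If a block lies more than $3\ell$ to the left of $n$, and its mark and that of its right neighbor tend to infinity, then $Y_i=(1+o(1))jB_i$ in this block.
\end{lemma}

\begin{pf}
We apply Lemma~\ref{cap}(ii) block by block. We have $\omega\to1$, and $D\ge c$ provided that $jY_bA_b=o(1)$ at the right end $b$. This condition holds at $n$ by regularity. It holds at the first block endpoint by (\ref{Ybound}), (E2) and $e^{U_n-U_b}A_b\le A_n$. Across a full block, (E1) suppresses the incoming value $Y_b=o(1/j)$ by a factor $e^{-c\ell}$. Hence $Y_a\le CjB_a$ at the left end $a$, with a constant that does not grow from block to block, and (E2) restores the condition.

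Altogether $Y_i\le C(e^{U_n-U_i}+jB_i)$, so the mass is $o(\xi)$ by (E1) and (E3). For the last claim, apply (\ref{Ybound}) and (E1) to the union of the two blocks. Its sum $T$ is at most the sum of theirs plus $A_bB_b$ at their common endpoint, so that $D\to1$.
\end{pf}

By the mirror symmetry, a profile continued to the right from $Y_n=1$ contains $o(\xi)$ holes under the same condition on the marks.

\subsection{The integrated current}

We claim that, locally uniformly in $x$ and $s>0$,
\be
\fl g^t(x,s)\equiv\frac{h_{\lfloor x\xi\rfloor}(st)}{\xi}\ \longrightarrow\ g(x,s)=\min_{(u,z)\in\Pi}\left\{-\rb u+zs+(u-x)^+\right\}.
\label{hopf}
\ee
This formula of Hopf--Lax type expresses the selection of slow bottlenecks familiar from platoon formation \cite{kf}. The upper bound follows at once from (\ref{hupper}).

For the lower bound we first note that, in the range considered,
\be
h_n(t_2)\ge h_n(t_1)-O(\ell)\qquad{\rm for}\quad t_2\ge t_1.
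\label{mono}
\ee
Indeed, by (E1) the $0$-profile $Y_i=e^{U_n-U_i}$ has height $H_i=-(i-n)^++O(\ell)$. Since always $h_i\ge h_n-(i-n)^+$, the minimum principle gives (\ref{mono}).

Fix $x$ and large numbers $R$ and $z_*$. List the points of $\Pi$ with $|u|<R$ and $z<z_*$. Add the points $(\pm R,0)$, and also $(x,z_*)$ unless $x$ is already a listed position. Denote the resulting points by $(u_k,z_k)$, ordered by position, and put $g_k(s)=g^t(u_k,s)$. For an interior point, $0<z<z_k$ and $\delta>0$, we have
\be
\fl g_k(s+\delta)\ge\min\left\{g_k(s)+z\delta,\ g_{k-1}(s),\ g_{k+1}(s)+u_{k+1}-u_k\right\}-o(1).
\label{step}
\ee
To prove this, start a $z\epsilon$-profile with $Y_n=1$ at a regular site $n=u_k\xi+o(\xi)$. By Lemma~\ref{branch} it extends in both directions to within $o(\xi)$ of $u_{k\pm1}\xi$, with height $-(i-n)^++o(\xi)$. Now apply the minimum principle to $w$ on this interval. The initial time gives the first term in (\ref{step}). The two boundaries, together with (\ref{mono}), give the other two.

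Let $G_k(s)=\min_n\{-\rb u_n+z_ns+(u_n-u_k)^+\}$. This function starts from $-\rb u_k$, has slope in $[0,z_k]$, and satisfies $0\le G_{k-1}-G_k\le u_k-u_{k-1}$. For small $\eta>0$, the functions $G_k^\eta=(1-\eta)G_k-\eta\rb u_k$ satisfy the last two inequalities with a positive margin that does not depend on $s$. Choose $\delta$ so that $z_*\delta$ is smaller than this margin.

If $g_k\ge G_k^\eta-o(1)$ holds for all $k$ at time $s$, it also holds at time $s+\delta$. For the interior points this follows from (\ref{step}) with $z=(1-\eta)z_k$, and for the two ends from (\ref{mono}). We iterate from $s=0$ and let $\eta\to0$. For large $R$ and $z_*$ the added points do not affect the minimum, so (\ref{hopf}) holds pointwise. The convergence is locally uniform because $g^t$ is $1$-Lipschitz in $x$ up to rounding, (\ref{mono}) holds, and $g$ is continuous.

\subsection{The instantaneous current and the density peaks}

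Let $(X,Z)$ be the almost surely unique minimizer in (\ref{hopf}) at $x=0$, $s=1$. By the mirror symmetry it suffices to consider $X<0$. We shall prove that, for fixed $L$,
\be
y_k(t)=(1+o(1))Z\epsilon B_k\qquad{\rm uniformly\ for}\quad|k|\le L\sqrt\xi .
\label{profile}
\ee

As $x$ decreases from $0$ to $X$, the term of $(X,Z)$ in (\ref{hopf}) stays constant and the other terms do not decrease. Hence there is a $\delta>0$ such that $(X,Z)$ is the unique minimizer for all $X-\delta\le x\le\delta$ and $1-\delta\le s\le1$. Comparing the terms at $x=u$, $s=1$ shows that every other point with $X-\delta\le u\le\delta$ has a mark larger than $Z$.

{\it Upper bound.} Choose $z\in(Z,Z+1/2)$ below all these other marks. Start a $z\epsilon$-profile $\sigma$ with $Y_n=1$ at a regular site $n=\delta\xi/2+o(\xi)$, and set $H_n=0$. By Lemmas~\ref{branch} and \ref{cap}(i), it extends on the right to $b=\lfloor\delta\xi\rfloor$ and terminates on the left at a site $a=X\xi+o(\xi)$. For $i=x\xi$ in this interval, (\ref{hopf}) gives
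\[
w_i(st)/\xi=-\rb X-(z-Z)s+(x-\delta/2)^++o(1).
\]
Let $w_*$ be the minimum of $w$ at time $(1-\delta)t$. Until time $t$ we have $w_b>w_*$, because $z-Z<1/2$. We also have $w_{a-1}\le w_a$, because $\sigma_a>1$. During $[(1-\delta/2)t,t]$, all $w_k$ with $a\le k\le n$ are below $w_*$. Lemma~\ref{sturm}(i) therefore gives $\rho_k\le\sigma_k$ at these sites and times.

{\it Lower bound.} The mirror image of this argument applies to the left of the barrier. During $[(1-\delta/2)t,t]$ it gives $\rho_k\ge\sigma'_k$ on an interval with endpoints $(X-\delta/2)\xi+o(\xi)$ and $X\xi+o(\xi)$, where $\sigma'$ is a profile with $o(\xi)$ holes.

Now take $0<z<Z$ and let $\sigma''$ be the $z\epsilon$-profile with $\sigma''_n=0$. By Lemma~\ref{branch} it extends through the barrier to $(X-\delta)\xi$ and has mass $o(\xi)$. There is thus a site $a''=X\xi+o(\xi)$ at which $\sigma''\le1/2\le\sigma'$. Consequently $\rho\ge\sigma''$ at both ends of $[a'',n]$ during $[(1-\delta/2)t,t]$. On this interval the function $w$ belonging to $\sigma''$ satisfies $w/\xi=-\rb X+(Z-z)s+o(1)$. Lemma~\ref{sturm}(i), applied to $-w$, gives $\rho_k(t)\ge\sigma''_k$ on all of $[a'',n]$.

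Almost surely $\Pi$ has no point at $u=0$, so the marks of the blocks within $O(\sqrt\xi)$ of the origin tend to infinity. The last part of Lemma~\ref{branch} thus applies to $\sigma$ and $\sigma''$. Letting $z\to Z$ from both sides proves (\ref{profile}).

We can now complete the proof of Theorem~\ref{thm1}. The law of $(B_0,B_1)$ does not depend on $t$, and $p_0B_0-q_0B_1=1$. Eqs.~(\ref{Jy}) and (\ref{profile}) therefore give $J_0(t)/\epsilon\to Z$ in probability.

The point $(X,Z)$ minimizes $v=z+u^+-\rb u$. By (\ref{intensity}), the pairs $(v,z)$ form a Poisson process with intensity $2\mu\Lambda z^{2\mu-1}dv\,dz$ on $0<z<v$. The probability that it has no point below a given $v$ is $\exp[-\Lambda v^{1+2\mu}/(1+2\mu)]$. Multiplying by the intensity and integrating over $v>z$ gives (\ref{law}).

Finally, $\sqrt\xi=t^{\mu\beta}=\epsilon^{-\mu}$. For $X<0$, Eq.~(\ref{profile}) shows that the event $l_0(t)>L\sqrt\xi$ coincides asymptotically with $\max_{1\le k\le L\sqrt\xi}B_k<1/(Z\epsilon)$. For $X>0$ one replaces $B_k$ by $A_k$. Up to errors $O(e^{-c\ell})$, these maxima depend only on the bonds within $L\sqrt\xi+\ell$ of the origin. Deleting the corresponding blocks does not change the limit $\Pi$, so the maxima are asymptotically independent of $(X,Z)$. Eq.~(\ref{extremal}) now gives (\ref{llaw}).

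\section{Dynamics for zero average force}
\label{zero}

We write $\Gamma=\ln t$. By Donsker's theorem, $U_{\lfloor x\Gamma^2\rfloor}/\Gamma$ converges to a two-sided Brownian motion $W(x)$.

\subsection{A pointwise bound on the current}

Suppose that each of the intervals $[k-N,k]$ and $[k+1,k+N]$ contains both a rise and a fall of $U$ by at least $3\Gamma$. We show that, for large $t$,
\be
|J_k(s)|\le(2N+2)/s\qquad{\rm for}\quad 0<s\le t.
\label{oleinik}
\ee
On a rise $I$ we have $S_I\ge t^3$. Eq.~(\ref{hupper}) with current $1/t$, applied to the rise on the left, gives $h_k(s)\le h_k(0)+N+1$.

Assume that $J_k(s)>j\equiv(2N+2)/s$. Since $F_k(0,1)<0$, there are values $\sigma_k<\rho_k(s)$ and $\sigma_{k+1}>\rho_{k+1}(s)$ in $[0,1]$ with $F_k(\sigma_k,\sigma_{k+1})=j$. By Lemma~\ref{cap}(i), this $j$-profile terminates on both sides within a distance $N$ from $k$. The hypotheses of Lemma~\ref{sturm}(ii) then hold with $t_0=0$ and $w_*=w_k(0)-N$. But $w(s)$ has a strict local minimum at $k$, and $w_k(s)\le w_*-1$. This is a contradiction. Negative currents are treated by conjugation, which proves (\ref{oleinik}).

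An interval of length $\Gamma^2$ contains such a rise and such a fall with probability at least $c$. The smallest admissible $N$ therefore has a geometric tail on the scale $\Gamma^2$, which proves Theorem~\ref{thm2}(a). It also follows that, for fixed $R$ and with probability tending to one,
\be
|J_k(s)|\le j_*\equiv\Gamma^3/t\qquad{\rm for}\quad|k|\le R\Gamma^2,\quad t/2\le s\le t.
\label{small}
\ee
From now on we assume (\ref{small}) and consider only sites in this range.

\subsection{The current in a valley}

Fix $0<\eta\le1/40$. We shall use two linear equations of the form (\ref{linear}). The currents $J_i$ satisfy it with the coefficients $\alpha_i=\partial_1F_i$ and $\gamma_i=-\partial_2F_i$. These lie in $[\kappa,1]$ and can be written as
\be
\alpha_i=\frac{p_i(1-\rho_{i+1})-J_i}{1-\rho_i},\qquad\gamma_i=\frac{q_i(1-\rho_i)+J_i}{1-\rho_{i+1}}.
\label{Jrates}
\ee
The fugacities $\lambda_i=y_ie^{U_i}$ satisfy it with the coefficients
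\be
\alpha'_i=q_{i-1}\frac{1-\rho_{i-1}}{1-\rho_i},\qquad\gamma'_i=p_i\frac{1-\rho_{i+1}}{1-\rho_i}.
\label{lrates}
\ee
The two quantities are related by
\be
\lambda_i-\lambda_{i+1}=r_iJ_i,\qquad r_i=(1+y_i)(1+y_{i+1})e^{U_i}/p_i.
\label{ohm}
\ee
Summing this over the bonds $n$ between two sites $k$ and $i$ gives, at time $t$,
\be
y_i\le y_ke^{U_k-U_i}+Cj_*\sum_n(1+y_n)(1+y_{n+1})e^{U_n-U_i}.
\label{static}
\ee

\begin{lemma}\label{shallow}
Suppose that $y_k(t)\le\Gamma$, and that $U$ never falls by more than $\eta\Gamma/2$ on the way from $k$ to $i$. Then $y_i(t)\le t^\eta$ for large $t$.
\end{lemma}

\begin{pf}
Consider the first site on the way at which the bound fails. By (\ref{Jrates}) and (\ref{small}), $y\le Ct^\eta$ there. Then (\ref{static}) gives $y\le t^{\eta/2}(\Gamma+C\Gamma^2j_*t^{2\eta})<t^\eta$, a contradiction.
\end{pf}

We also need the usual resistance formulas for a walk whose rates vary slightly in time.

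\begin{lemma}\label{walk}
Consider a walk on an interval of $N$ edges, with time-dependent rates in $[\kappa/2,2]$. Suppose that the edges carry fixed resistances ${\cal R}_e$ such that, at each interior vertex and at all times, the products of rate and resistance in the two directions agree up to a factor $1+O(\delta)$, where $N\delta\to0$.

(i) The probability of leaving at a given end equals, up to a factor $1+O(N\delta)$, the resistance between the starting point and the other end divided by the total resistance.

(ii) If there is a vertex $o$ such that ${\cal R}_e/{\cal R}_f\le\Omega$ whenever $f$ lies between $e$ and $o$ ($f=e$ included), the mean exit time is at most $CN^2\Omega$.
\end{lemma}

\begin{pf}
Multiply the $n$th resistance by $\exp(\pm C\delta n)$. The partial sums, evaluated along the walk, are then a submartingale or a supermartingale, which gives (i). For (ii), take the function that increases towards $o$ from both sides, with increment $(2/\kappa)\sum_f\exp(C\delta|e-f|){\cal R}_e/{\cal R}_f$ on the edge $e$. Here $f$ runs over the edges from $e$ to $o$. Its drift is at most $-1$ and its oscillation is at most $CN^2\Omega$.
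\end{pf}

Call an interval a {\it slope} if $U$ takes its minimum and its maximum at the ends, and never falls by more than $(1-20\eta)\Gamma$ on the way from the bottom to the top. Consider four consecutive slopes with endpoints
\[
v_-<m_-<v_0<m_+<v_+,\qquad m_-<0<m_+,
\]
where $m_\pm$ are the tops. Define
\begin{eqnarray}
Q_\pm=U_{m_\pm}-\max(U_{v_0},U_{v_\pm}),\qquad Q=\min(Q_-+d_-,\,Q_++d_+),\nonumber\\
d_-=\min_{0<i\le m_+}U_i-U_{v_0},\qquad d_+=\min_{m_-<i\le0}U_i-U_{v_0}.
\label{Q}
\end{eqnarray}
Roughly, $e^{-Q_\pm}$ is the current over the top $m_\pm$, and $e^{-d_\pm}$ is the fraction of it that passes the origin.

\begin{lemma}\label{valley}
If $y_i(t)\le t^\eta$ on $[v_-,v_+]$, then $|J_0(t)|\le t^{5\eta}e^{-Q}$ for large $t$. Suppose in addition that $y(t)\ge t^{-\eta}$ at the three bottoms, and that $|U_{v_0}-U_{v_\pm}|$ and $|Q_-+d_--Q_+-d_+|$ are at least $20\eta\Gamma$. Then $|J_0(t)|\ge t^{-8\eta}e^{-Q}$.
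\end{lemma}

\begin{pf}
Let $t'=t^{1-10\eta}$. By (\ref{small}), each density changes by at most $t^{-9\eta}$ during $[t-2t',t]$. Hence $1-\rho_i$ is constant in this period up to a factor $1+O(t^{-8\eta})$. Comparison with (\ref{Jrates}) shows that the rates (\ref{lrates}) lie in $[\kappa/2,2]$.

Lemma~\ref{walk} therefore applies, with $\delta=t^{-8\eta}$, to the backward walks of both equations. The walk for $\lambda$ is considered on $[v_-,v_0]$ or $[v_0,v_+]$, with resistances $r_i(t)$ and with $o$ at the top. The walk for $J$ is considered on $[m_-,m_+]$, with resistance $e^{-U_i}(1-\rho_i(t))^2$ on the edge $(i-1,i)$ and with $o=v_0$. In each case we can take $\Omega=Ct^{1-18\eta}$. By the Markov property, the probability of not leaving the interval within time $t'$ is at most $\exp(-ct^{7\eta})$. This is negligible below, since $|U_i|=O(\Gamma^2)$.

For $s\in[t-t',t]$, the walk for $\lambda$ gives $\lambda_i(s)\le Ct^\eta\exp\max(U_{v_0},U_{v_\pm})$ between $v_0$ and $v_\pm$. By (\ref{ohm}),
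\be
|J_{m_\pm}(s)|\le Ct^\eta e^{-Q_\pm}.
\label{top}
\ee
The walk for $J$, started at $0$, leaves at $m_\pm$ with a probability between $t^{-3\eta}e^{-d_\pm}$ and $t^{3\eta}e^{-d_\pm}$. This proves the upper bound.

Under the additional assumptions, $\lambda$ at each bottom is constant in time up to a factor $1+O(t^{-8\eta})$. Let $\lambda_*$ be the larger of $\lambda_{v_0}$ and $\lambda_{v_+}$. The smaller one is $o(\lambda_*)$. Lemma~\ref{walk}(i) gives, for $s\in[t-t',t]$,
\[
\lambda_{m_+}(s)-\lambda_{m_++1}(s)=(\lambda_{v_0}-\lambda_{v_+})\frac{r_{m_+}}{\sum_{v_0\le i<v_+}r_i}+O(t^{-7\eta}\lambda_*),
\]
where the right hand side is evaluated at time $t$. The fraction is at least $t^{-3\eta}$. So $J_{m_+}(s)$ has a constant sign, and its modulus is at least $t^{-4\eta}e^{-Q_+}$. The same holds at $m_-$. The top that realizes the minimum in (\ref{Q}) thus contributes at least $t^{-7\eta}e^{-Q}$ in modulus to $J_0(t)$. By (\ref{top}), the other one contributes at most $Ct^{-16\eta}e^{-Q}$.
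\end{pf}

\subsection{Arbitrary density}

To prove Theorem~\ref{thm2}(b), take $M\ge3$, $\eta=1/40$ and $\delta=(1-\rb)/2$. Let $V(x)$ vanish except for four triangular spikes of height $M+1$ and base $\delta$, centered at $\pm1$ and $\pm3$. By Donsker's theorem, the event
\[
|U_i/\Gamma-V(i/\Gamma^2)|<\eta/4\qquad{\rm for\ all}\quad|i|\le4\Gamma^2
\]
has a probability bounded away from zero.

On this event each spike contains a rise and a fall by $3\Gamma$. By (\ref{hupper}) with $j=1/t$ and by its conjugate, the net mass that crosses the center of a spike up to time $t$ is at most $\delta\Gamma^2+O(1)$ in modulus. The initial mass between consecutive centers is $(2\rb+o(1))\Gamma^2$ with probability tending to one. At time $t$ it is therefore at most $(2\rb+2\delta+o(1))\Gamma^2$. The flat stretch between two spikes has length $(2-\delta)\Gamma^2$, and $2\rb+2\delta<2-\delta$. So each of the three flat stretches contains a site with $y_k(t)\le C$. Lemma~\ref{shallow} then gives $y_i(t)\le t^\eta$ for all $|i|\le3\Gamma^2$.

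Let $m_\pm$ be the maxima of $U$ on the two inner spikes. They divide $[-3\Gamma^2,3\Gamma^2]$ into three intervals, whose minima we take as $v_-,v_0,v_+$. These points bound four slopes, since $U$ falls by at most $2\eta\Gamma$ on the way up. Moreover, $Q\ge(M+1-\eta)\Gamma$. Lemma~\ref{valley} gives $\theta_t\ge M$, which is the first claim.

We always have $\theta_t\ge0$, and part (a) implies $\PP(\theta_t<1-\varepsilon)\to0$ for every $\varepsilon>0$. Hence
\be
\liminf_{t\to\infty}\EE\theta_t\ge1+2\liminf_{t\to\infty}\PP(\theta_t\ge3)>1,
\ee
which is the second claim.

\subsection{The dilute limit}

A point is a $1$-minimum of $W$ if, on both sides, $W$ rises by $1$ before taking a lower value; $1$-maxima are defined analogously. These extrema alternate \cite{np}, and they form the renormalized landscape of Ref.~\cite{lmf}. Almost surely, the height difference of consecutive extrema exceeds $1$, while every fall on the way up between them is smaller than $1$. Let $\Theta$ be the quantity $Q$ of Eq.~(\ref{Q}), evaluated for $W$ and the valley that contains the origin. The Appendix shows that $\Theta$ has the distribution (\ref{Theta}), and that the differences appearing in Lemma~\ref{valley} are almost surely nonzero.

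Fix $\varepsilon>0$. By Donsker's theorem we can choose $R$, $\eta<\varepsilon$ and $\delta$, independently of $\rb$, so that the following holds with probability at least $1-\varepsilon$ for large $t$. The valley of the origin and its two neighbors lie in $[-R\Gamma^2,R\Gamma^2]$ and consist of six slopes of height at least $(1+20\eta)\Gamma$. The conditions of Lemma~\ref{valley} on $U$ are satisfied. On every interval of length $\delta\Gamma^2$ in this range, $U$ oscillates by at most $\eta\Gamma/2$. Also, $Q/\Gamma$ converges in distribution to $\Theta$. It remains to verify the two conditions of Lemma~\ref{valley} on the densities.

Since $\EE\rho_i(t)=\rb$, the mass in $[-R\Gamma^2,R\Gamma^2]$ is below $\delta\Gamma^2/3$, except with probability $O(R\rb/\delta)$. Then every interval of length $\delta\Gamma^2$ contains a site with $y_k(t)\le1$. Lemma~\ref{shallow} gives $y_i(t)\le t^\eta$ in the whole range.

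Next, let $v$ be one of the three bottoms. With probability tending to one, there is a site $k$ with $|k-v|\le\sqrt\Gamma$ and $\rho_k(0)\ge\rb$. Then $\rho$ dominates the solution $\tilde\rho$ of (\ref{evolution}) that starts with a mass $t^{-\eta/2}$ at $k$ and is zero elsewhere. The profile $t^{\eta/2}\tilde\rho$ is the distribution of a walk with rates $p_i(1-\tilde\rho_{i+1})$ and $q_{i-1}(1-\tilde\rho_{i-1})$. Since $\tilde\rho\le t^{-\eta/2}$, Lemma~\ref{walk}(i) applies with resistances $e^{U_i}/p_i$.

This walk reaches $v$ before the adjacent tops with probability $1-o(1)$. Each later excursion from $v$ reaches a top with probability $O(t^{-1-20\eta})$, and the mean number of excursions up to time $t$ is at most $2t$. The valley therefore holds a mass of at least $t^{-\eta/2}/2$ at time $t$. On the other hand, (\ref{static}) gives $y_i\le y_v+t^{-17\eta}$ throughout the valley. As the valley has $O(\Gamma^2)$ sites, $y_v(t)\ge t^{-\eta}$.

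Lemma~\ref{valley} now yields
\be
\limsup_{t\to\infty}\PP\big(|\theta_t-Q/\Gamma|>8\varepsilon\big)\le\varepsilon+O(R\rb/\delta).
\ee
Letting $\rb\to0$ and then $\varepsilon\to0$ proves the convergence in Theorem~\ref{thm2}(c). The bound on the mean follows from Fatou's lemma, and the case $\rb\to1$ follows by conjugation.

\section{Discussion}
\label{discussion}

In the driven phase, the quasi-stationarity assumed in Refs.~\cite{jsi,juhasz} holds in the strong form (\ref{profile}). Near a typical site, the solution is asymptotically a stationary profile whose current is set by a single barrier. This barrier is selected by both its capacity and its distance. For this reason the distribution (\ref{law}) differs from the extreme value law proposed for the stationary current of a finite ring \cite{jsi}.

For zero average force, the phenomenological theory identifies the typical current with the growth rate of the coarsening length. That rate is set by barriers that are being crossed on the time scale $t$. A finite fraction of the lattice, however, lies behind higher barriers, where the current is smaller by a power of $t$. These regions change the logarithmic average (\ref{typical}) at leading order. This is consistent with two numerical observations of Ref.~\cite{juhasz}, namely the scaling of the distributions with $\ln|J|/\ln t$ and the effective exponent above $1$.

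Several questions remain open. Theorem~\ref{thm1} determines all quantiles of the current and of the peak spacing. It does not give the convergence of the average (\ref{typical}) or of the mean density of peaks, which would require control of rare regions. For zero average force, the limit law of $\theta_t$ at a fixed density has not been identified. Finally, the proofs concern the mean field equations with rates bounded away from zero. They cover neither the weak link regime of Ref.~\cite{juhasz} nor the stochastic process.

\appendix
\section{}

Here we calculate the distribution of $\Theta$. It does not depend on the variance of $W$. By reflection, we may condition on the event, of probability $1/2$, that the origin lies on an ascending slope.

Follow $W$ to the right of the origin until it first falls by $1$ below its running maximum. Let $M$ be this maximum, attained at $m$, and put $u=-\min_{[0,m]}W$. The excursions below the running maximum form a Poisson process, and those deeper than $r$ occur at rate $1/r$ per unit increase of the maximum. Hence, for $0<r\le1$,
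\be
\fl \PP(M\in dM,\ u<r)=\exp\left(-\int_0^M\frac{dx}{\min(x+r,1)}\right)dM=\frac{r\,dM}{\phi(M+r)},
\label{exc}
\ee
where $\phi(x)=x$ for $x\le1$ and $\phi(x)=e^{x-1}$ for $x\ge1$.

Similarly, follow $W$ to the left until it first rises by $1$ above its running minimum. Let $-M'$ be this minimum, attained at $v$, and put $u'=\max_{[v,0]}W$. The pair $(M',u')$ is an independent copy of $(M,u)$. The origin lies on an ascending slope, which is then $[v,m]$, exactly when
\[
M+M'>1,\qquad u<M',\qquad u'<\min(M,1-u).
\]

Put $\Delta=M+M'$, $s=M+u$ and $\hat s=\min(s,1)$. The conditions become $\Delta>\max(1,s)$ and $u'<\hat s-u$. By (\ref{exc}), the density of $(\Delta,s,u)$ on this event is
\[
\frac{1-u/\hat s}{\phi(s)}\cdot\frac{\hat s-u}{\phi(\Delta-s+\hat s)}=\left(1-\frac{u}{\hat s}\right)^2e^{1-\Delta},\qquad0<u<\hat s.
\]
We integrate over $u$ and divide by $1/2$. The height $\Delta$ of the slope and $d=\Delta-s$ then have the conditional density
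\be
\frac23\min(\Delta-d,1)\,e^{1-\Delta},\qquad\Delta>1,\quad0<d<\Delta.
\ee

In Eq.~(\ref{Q}) we have $d_-=d$ and $d_+=0$. Let $\Delta_1$ be the height of the next slope on the right, and $\Delta_{-1},\Delta_{-2}$ those of the next two on the left. By the strong Markov property they are independent of each other and of $(\Delta,d)$, and each exceeds $1$ by an exponential variable of mean one. In particular, the differences in Lemma~\ref{valley} vanish with probability zero. Since
\[
\Theta=\min\left\{\Delta,\ \Delta_1,\ d+\min(\Delta_{-1},\Delta_{-2})\right\},
\]
we obtain, for $x\ge0$,
\[
\fl \PP(\Theta>1+x)=e^{-x}\int_{1+x}^\infty d\Delta\,e^{1-\Delta}\int_0^\Delta dr\,\frac23\min(\Delta-r,1)\,e^{-2(x-r)^+}.
\]
The range $r>x$ contributes $e^{-2x}$ and the range $r<x$ contributes $e^{-2x}(1-e^{-2x})/3$. This proves (\ref{Theta}), and $\EE\Theta=1+2/3-1/12=19/12$.

\section*{References}
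\begin{thebibliography}{99}

\bibitem{spitzer} Spitzer F 1970 {\it Adv. Math.} {\bf 5} 246

\bibitem{tripathy} Tripathy G and Barma M 1997 {\it Phys. Rev. Lett.} {\bf 78} 3039; 1998 {\it Phys. Rev. E} {\bf 58} 1911

\bibitem{krug} Krug J 2000 {\it Braz. J. Phys.} {\bf 30} 97

\bibitem{hs} Harris R J and Stinchcombe R B 2004 {\it Phys. Rev. E} {\bf 70} 016108

\bibitem{ramaswamy} Ramaswamy R and Barma M 1987 {\it J. Phys. A: Math. Gen.} {\bf 20} 2973

\bibitem{blythe} Blythe R A, Evans M R, Colaiori F and Essler F H L 2000 {\it J. Phys. A: Math. Gen.} {\bf 33} 2313

\bibitem{jsi} Juh\'asz R, Santen L and Igl\'oi F 2005 {\it Phys. Rev. Lett.} {\bf 94} 010601; 2006 {\it Phys. Rev. E} {\bf 74} 061101

\bibitem{juhasz} Juh\'asz R 2011 Mean field treatment of exclusion processes with random-force disorder, arXiv:1109.3984

\bibitem{schmid} Schmid D 2019 {\it Electron. J. Probab.} {\bf 24} no.~22

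\bibitem{lacoin} Lacoin H and Yang S 2021 Mixing time for the asymmetric simple exclusion process in a random environment, arXiv:2102.02606

\bibitem{mpw} Menshikov M, Popov S and Wade A 2026 Dynamics for exclusion processes with random environments of particle jump rates, arXiv:2610.03206

\bibitem{matano} Matano H 1982 {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 29} 401

\bibitem{smillie} Smillie J 1984 {\it SIAM J. Math. Anal.} {\bf 15} 530

\bibitem{kim} Kim Y-J 2013 A geometric one-sided inequality for zero-viscosity limits, arXiv:1306.3577

\bibitem{kesten} Kesten H 1973 {\it Acta Math.} {\bf 131} 207

\bibitem{goldie} Goldie C M 1991 {\it Ann. Appl. Probab.} {\bf 1} 126

\bibitem{dehaan} de Haan L, Resnick S I, Rootz\'en H and de Vries C G 1989 {\it Stoch. Proc. Appl.} {\bf 32} 213

\bibitem{muck} Muckenhoupt B 1972 {\it Studia Math.} {\bf 44} 31

\bibitem{esz} Enriquez N, Sabot C and Zindy O 2009 {\it Ann. Inst. Fourier} {\bf 59} 2469; 2009 {\it Probab. Theory Relat. Fields} {\bf 144} 581

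\bibitem{kf} Krug J and Ferrari P A 1996 {\it J. Phys. A: Math. Gen.} {\bf 29} L465

\bibitem{np} Neveu J and Pitman J 1989 in {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Mathematics vol.~1372 (Springer, Berlin) p.~239

\bibitem{lmf} Le Doussal P, Monthus C and Fisher D S 1999 {\it Phys. Rev. E} {\bf 59} 4795

\end{thebibliography}
\end{document}
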